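\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,longtable,array}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\bA}{\bar A}
\newcommand{\bD}{\bar D}
\newcommand{\bE}{\bar E}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
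\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A computer-free classification of four-tuples of spinors in dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify by hand the orbits of $\Spin(10,\C)\times\SL(4,\C)$ on
$\Delta_+\otimes\C^4$. This gives a short proof of the classification that
de Graaf, Elashvili and Jibladze obtained by computer, and supplies one family
of mixed orbits that is absent from their tables.
\end{abstract}

\maketitle

\section{Introduction}

To a cyclic grading of a semisimple complex Lie algebra Vinberg attached a
linear group, called a $\theta$-group, whose orbits behave much like adjoint
orbits (\cite{vin1,vin2}). The model application is the classification of
trivectors in dimension nine (\cite{ve}). Recently de Graaf, Elashvili and
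Jibladze (\cite{gej}) treated the action of $\Spin(10,\C)\times\SL(4,\C)$ on
$\Delta_+\otimes\C^4$, with $\Delta_+$ a half spin module. This action comes
from an automorphism $\theta$ of order 4 of $E_8$. Liu and Manivel (\cite{lm})
use the classification to study linear sections of the spinor tenfold.
The proof in \cite{gej}, the only one known to us, relies on a computer for
the Cartan subspace, for each stabilizer, and for the lists of mixed and
nilpotent orbits.

Here we give a proof that can be checked by hand. It rests on two observations.
First, $\theta$ acts on a suitable Cartan subalgebra with square $-1$.
One argument then gives all component groups of stabilizers of semisimple
elements, and the mixed orbits become a matter of linear algebra. Second, a
nilpotent orbit is encoded by an element $s$ with $s^8=1$ and an ordinary
nilpotent orbit of the centralizer of $s$. The pairs that occur are singled
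out by two congruences and one inequation. Since the centralizer is connected,
different pairs give different orbits, and no conjugacy test is needed.

Several of the tools are due to others. The description of $\theta$ as a lift of
a regular element of the Weyl group belongs to the theory of \cite{spr,rlyg}.
Our argument for the component groups is of the kind used in
\cite[\S 9]{ste}, and the constancy of the stabilizer along a stratum is known
from \cite{gl}. The passage from $\theta$ to $s$ is familiar from Langlands
parameters (\cite[\S 2]{kl}). In the graded setting it is close to Vinberg's
carrier algebras (\cite{vin2}) and to \cite[\S 2]{ly}; see also \cite{kaw}.
What we add is the numerical criterion of Theorem~\ref{thm:nilp}, which
makes the enumeration short, and the assembly of these tools into a complete
proof.

Section~\ref{sec:pre} has the preliminaries and the statement of the
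classification. Sections~\ref{sec:ss} and~\ref{sec:stab} deal with the
semisimple orbits and their stabilizers, and Sections~\ref{sec:mixed}
and~\ref{sec:nilp} with the mixed and nilpotent orbits. Our numbers agree with
those of \cite{gej}, except that over one stratum we find fourteen nonzero
nilpotent parts instead of thirteen (Remark~\ref{rem:missing}). At the end we
recover the two irreducible components of the null cone. Our normal forms are
written in terms of $E_8$ and its subalgebras, not in spinor coordinates. We do
not rederive the Hasse diagram or the explicit invariants that accompany the
classification in \cite{gej}.

\section{Preliminaries on $\theta$-groups}\label{sec:pre}

Let $\fa$ be a semisimple complex Lie algebra with adjoint group $A$, and let
$\theta$ be an automorphism with $\theta^4=1$. Write $\fa_k$ for its
$i^k$-eigenspace, $A^\theta$ for its centralizer in $A$, and
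$A_0=(A^\theta)^\circ$. We use the following results from \cite{vin1,vin2}.
\begin{itemize}
\item The semisimple and nilpotent parts of an element of $\fa_1$ lie in $\fa_1$.
\item Let $\cc\subset\fa_1$ be a Cartan subspace, that is, a maximal space of
commuting semisimple elements. Every semisimple $A_0$-orbit in $\fa_1$ meets
$\cc$ in exactly one orbit of the little Weyl group
$W_0=N_{A_0}(\cc)/Z_{A_0}(\cc)$. The nilpotent elements of $\fa_1$ are the
common zeros of $\dim\cc$ invariant polynomials.
\item A nilpotent $e\in\fa_1$ lies in an $\ssl_2$-triple $(h,e,f)$ that is
\emph{homogeneous}, meaning $h\in\fa_0$ and $f\in\fa_{-1}$. Any two such
triples are $A_0$-conjugate. (The zero triple is allowed.)
\end{itemize}
We also use Steinberg's theorem that an automorphism of finite order of a simply
connected semisimple group has a connected fixed group (\cite[\S 8]{ste}).
For $v\in\fa$ put
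$$t_v=\exp\bigl(\tfrac{\pi i}{4}\ad v\bigr)\in A.$$

\begin{lemma}\label{lem:pairs}
The nilpotent $A^\theta$-orbits in $\fa_1$ correspond bijectively to the
$A$-classes of pairs $(s,\tau)$, where $\tau=(h,e,f)$ is an $\ssl_2$-triple,
$s\in\Aut(\fa)$ fixes $h,e,f$, and $st_h$ is $A$-conjugate to $\theta$.
\end{lemma}

\begin{proof}
The orbits correspond to the $A^\theta$-classes of homogeneous triples. These
correspond to the $A$-classes of pairs $(\theta',\tau)$ with $\theta'$ conjugate
to $\theta$ and $\tau$ homogeneous for $\theta'$. As $t_h$ multiplies $h,e,f$ by
$1,i,-i$, homogeneity means that $s=\theta't_h^{-1}$ fixes $h,e,f$.
\end{proof}

\begin{lemma}\label{lem:torus}
{\rm(a)} If an automorphism $\sigma$ of a torus fixes no nonzero vector of its
Lie algebra, then $u\mapsto u^{-1}\sigma(u)$ is surjective.

{\rm(b)} Let $\sigma,\sigma'\in\Aut(\fa)$ stabilize a Cartan subalgebra, agree
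on it, and fix no nonzero vector in it. Then they are $A$-conjugate.
\end{lemma}

\begin{proof}
The map in (a) is a homomorphism with invertible differential. In (b) we have
$\sigma'=t\sigma$ with $t$ in the corresponding maximal torus of $A$. Writing
$t=u^{-1}\sigma(u)$ gives $\sigma'=u^{-1}\sigma u$.
\end{proof}

\subsection{The grading of $E_8$}

Let $\g$ be simple of type $E_8$. The group $G=\Aut(\g)$ is connected and simply
connected. Fix a Cartan subalgebra $\h$, with Weyl group $W$. We identify roots
with coroots by the invariant form with $(\alpha,\alpha)=2$, let
$\Lambda\subset\h$ be the root lattice, and put $q(v)=\frac12(v,v)$.
The extended Dynkin diagram is the chain $1,3,4,5,6,7,8,0$ with node $2$
attached to node $4$. Here $\alpha_0$ is the lowest root. The $j$-th row of the
following matrix expresses the fundamental weight $\omega_j$ in the simple roots:
\begin{equation}\label{eq:gram}
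\bigl((\omega_j,\omega_k)\bigr)=\left(\begin{smallmatrix}
4&5&7&10&8&6&4&2\\ 5&8&10&15&12&9&6&3\\ 7&10&14&20&16&12&8&4\\
10&15&20&30&24&18&12&6\\ 8&12&16&24&20&15&10&5\\ 6&9&12&18&15&12&8&4\\
4&6&8&12&10&8&6&3\\ 2&3&4&6&5&4&3&2\end{smallmatrix}\right).
\end{equation}

For $v,v'\in\h$ the elements $t_v$, $t_{v'}$ are conjugate if and only if
$v'\in Wv+8\Lambda$. Let $X$ be the set of all $x=\sum x_j\omega_j$ with
$x_j\in\Z_{\ge0}$ and
$$\ell(x):=-(\alpha_0,x)=2x_1+3x_2+4x_3+6x_4+5x_5+4x_6+3x_7+2x_8\le 8.$$
By Kac's classification (\cite[Chapter 8]{kac}), each $s\in G$ with $s^8=1$ is
conjugate to $t_x$ for exactly one $x\in X$. The fixed algebra $\g(x)$ of $t_x$
is reductive with simple roots $\alpha_j$, $j\in J(x)$. The set $J(x)$ consists
of the $j\ge1$ with $x_j=0$, together with $0$ if $\ell(x)=8$. We have
$t_x^4=1$ exactly when $x\in2\Lambda$, which gives ten classes:
\begin{equation}\label{eq:ten}
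\begin{array}{c|cccccccccc}
x/2&0&\omega_8&\omega_1&\omega_7&\omega_2&2\omega_8&\omega_1+\omega_8&\omega_6&\omega_3&2\omega_1\\ \hline
q(x)&0&4&8&12&16&16&20&24&28&32\\
\dim\g(x)&248&134&92&82&64&136&70&60&66&120
\end{array}
\end{equation}

Take $\theta=t_{2\omega_6}$. Then $\g_0$ has type $D_5+A_3$ and
$\g_1\cong\Delta_+\otimes\C^4$ (\cite[Proposition 8.6]{kac}). The group
$\Spin(10,\C)\times\SL(4,\C)$ acts through its quotient $G_0$, and
$G_0=G^\theta$ by Steinberg's theorem. The classification reads as follows.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item A Cartan subspace of $\g_1$ has dimension $4$, and $W_0$ is the
Shephard--Todd group $G_{31}$. Each semisimple orbit meets exactly one of the
nine sets $\cc_k^\circ$ of Table~\ref{tab:ss}, and meets it in one orbit of the
finite group $\Gamma_k$.
\item All $p\in\cc_k^\circ$ have the same stabilizer in $G_0$. Its identity
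component is given in Table~\ref{tab:ss}, and its component group is
$(\Z/2\Z)^{\dim\cc_k}$.
\item For $p\in\cc_k^\circ$ and $k=1,\dots,8$ there are respectively
$0,1,3,2,14,5,4,35$ orbits of elements $p+e$ with $e\neq0$ nilpotent and
$[p,e]=0$. They are listed in Section~\ref{sec:mixed}.
\item There are $144$ nonzero nilpotent orbits. They are listed in
Table~\ref{tab:nilp}.
\end{enumerate}
\end{theorem}

\section{The semisimple orbits}\label{sec:ss}

Pair the usual coordinates of $\Lambda\otimes\R=\R^8$ so as to identify it with
$\C^4$. The roots become
$$i^a(1+i)e_j,\qquad i^ae_j+i^be_k\ \ (j\ne k),\qquad
\tfrac{1+i}2(i^{a_1},\dots,i^{a_4})\ \ (a_1+\dots+a_4\text{ even}).$$
Multiplication by $i$ is an element $w\in W(D_8)\subset W$ with $w^2=-1$. Let
$\dot w\in G$ be a lift. By Lemma~\ref{lem:torus}(b), $\dot w^2$ is conjugate
to the Chevalley involution, so $\dot w^4=1$. As $\langle w\rangle$ acts freely
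on the roots and fixes no nonzero vector of $\h$, the fixed algebra of $\dot w$
has dimension $240/4=60$. By \eqref{eq:ten}, $\dot w$ is conjugate to $\theta$.
Until the end of Section~\ref{sec:mixed} we take $\theta=\dot w$.

The map $v\mapsto v-iw(v)$ from $\Lambda\otimes\R$ to $\h$ identifies $\C^4$
with $\cc=\h\cap\g_1$. A root vanishes at the image of $v$ if and only if it is
Hermitian orthogonal to $v$. So no root vanishes on $\cc$. Hence the centralizer
of $\cc$ is $\h$, and $\cc$ is a Cartan subspace. The roots cut out $60$
hyperplanes of $\cc$:
\begin{equation}\label{eq:hyp}
z_j=0,\qquad z_j=i^az_k,\qquad z_1+i^az_2+i^bz_3+i^cz_4=0\ \ (a+b+c\text{ even}).
\end{equation}

An element of $N_{G_0}(\cc)$ normalizes $\h$ and induces an element of the
centralizer $W^w$. Conversely, let $m\in N_G(\h)$ induce an element of $W^w$.
Then $m^{-1}\theta(m)$ lies in the maximal torus, so by
Lemma~\ref{lem:torus}(a) it equals $u^{-1}\theta(u)$ for some $u$ in that torus,
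and $mu^{-1}\in G_0$. Thus $W_0=W^w|_\cc$. By \cite[Theorem 4.2]{spr} this is a
reflection group whose degrees are the degrees of $W$ divisible by 4, namely
$8,12,20,24$. It is $G_{31}$, of order $46080$, and has $60$ reflections. These
are the products $s_\alpha s_{w\alpha}$, and their hyperplanes are
\eqref{eq:hyp}.

A \emph{flat} is an intersection of hyperplanes \eqref{eq:hyp}. Orlik and
Solomon showed that $G_{31}$ has nine orbits of flats, with the pointwise
stabilizers $M_k$ and orbit lengths shown in Table~\ref{tab:ss}
(\cite{os}, \cite[Appendix C]{ot}). By inspection of \eqref{eq:hyp}, each
subspace $\cc_k$ in the table is a flat lying on exactly $\nu$ hyperplanes.
The pairs $(\dim\cc_k,\nu)$ are distinct, so the $\cc_k$ represent the nine
orbits.

Let $\cc_k^\circ$ consist of the points of $\cc_k$ that lie on no further
hyperplane, and put $\Gamma_k=N_{W_0}(\cc_k)/M_k$. A point lies in
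$\cc_k^\circ$ exactly when $\cc_k$ is the smallest flat containing it. So every
$W_0$-orbit meets exactly one $\cc_k^\circ$, and meets it in a $\Gamma_k$-orbit.
This proves Theorem~\ref{thm:main}(1).

\begin{table}[htb]
\caption{The semisimple strata. The column $\Psi$ has the root system of the
centralizer in $\g$ of $p\in\cc_k^\circ$, and $T_n$ is a torus of dimension $n$.}
\label{tab:ss}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$&$\cc_k$&$\nu$&$M_k$&length&$|\Gamma_k|$&$\Psi$&$Z_{G_0}(p)^\circ$\\ \hline
1&$\C^4$&0&1&1&46080&$\emptyset$&1\\
2&$(a,b,c,0)$&1&$A_1$&60&384&$2A_1$&$T_1$\\
3&$(a,b,b,0)$&2&$2A_1$&360&32&$4A_1$&$T_2$\\
4&$(a,b,b,b)$&3&$A_2$&320&24&$2A_2$&$A_1$\\
5&$(a,b,0,0)$&6&$G(4,2,2)$&30&96&$D_4$&$A_1+T_3$\\
6&$(a,a,a,0)$&4&$A_1+A_2$&960&4&$2A_1+2A_2$&$A_1+T_1$\\
7&$((1+i)a,a,a,0)$&6&$A_3$&480&4&$2A_3$&$2A_1$\\
8&$(a,0,0,0)$&15&$G(4,2,3)$&60&4&$D_6$&$2A_1+A_2+T_1$\\
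9&$0$&60&$G_{31}$&1&1&$E_8$&$D_5+A_3$\\ \hline
\end{tabular}
\end{table}

\section{Stabilizers of semisimple elements}\label{sec:stab}

Let $p\in\cc_k^\circ$ and $d=\dim\cc_k$. The group $L=Z_G(p)$ is a connected
$\theta$-stable Levi subgroup. Its root system $\Psi$ consists of the roots
vanishing on $\cc_k$. So $Z_{G_0}(p)=L^\theta$ depends only on $k$. Let $Z$ be
the centre of $L$, let $A=L/Z$, and let $\fa$ be the derived algebra of the Lie
algebra of $L$.

\begin{proposition}\label{prop:stab}
The map $L^\theta\to A^\theta$ is surjective, and the component group of
$L^\theta$ is $(\Z/2\Z)^d$.
\end{proposition}

\begin{proof}
Since $L$ is a Levi subgroup, $\Pi=\Lambda/\Z\Psi$ is free abelian, of rank $2d$.
The action of $w$ makes it a free $\Z[i]$-module of rank $d$. It is both the
character group of $Z$ and the fundamental group of $L$. In particular $Z$ is a
torus. If $l\in L$ maps into $A^\theta$, then $l^{-1}\theta(l)=z^{-1}\theta(z)$
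for some $z\in Z$ by Lemma~\ref{lem:torus}(a). So $lz^{-1}\in L^\theta$, which
gives the first claim.

Lift $\theta$ to the universal cover $\tilde L=\mathrm{Lie}(Z)\times L_{sc}$,
where $L_{sc}$ is semisimple and simply connected. The group
$\tilde L^\theta=L_{sc}^\theta$ is connected, so its image in $L$ is
$(L^\theta)^\circ$. For $l\in L^\theta$ choose a lift $\tilde l$. The rule
$l\mapsto\tilde l^{-1}\theta(\tilde l)$ defines a homomorphism
$L^\theta\to\Pi/(w-1)\Pi$ whose kernel is the image of $\tilde L^\theta$.
It is surjective: an element of $\Pi\subset\tilde L$ is $\exp v$ with $v\in\h$,
and we can take $\tilde l=\exp((w-1)^{-1}v)$. Finally,
$\Pi/(w-1)\Pi\cong(\Z[i]/(i-1))^d\cong(\Z/2\Z)^d$.
\end{proof}

Next we identify $(\fa,\theta)$. The system $\Psi$ has rank $8-2d$ and $4\nu$
roots. In the automorphism group of a root system of type $A_n$ the element $-1$
is not a square, so $w$ exchanges the components of type $A$ in pairs. These
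facts force the types listed in Table~\ref{tab:ss}. By
Lemma~\ref{lem:torus}(b), the pair $(\fa,\theta)$ is determined up to
isomorphism by $(\Psi,w)$. So for $2\le k\le8$ it suffices to write down two
models.

\textbf{Type $2A_{n-1}$.} If we identify the second component with the first by
means of $w$, then $w(a,b)=(-b,a)$. A model is $\ssl_n\oplus\ssl_n$ with
$\theta(a,b)=(-b^T,a)$. Its fixed algebra is $\so_n$.

\textbf{Type $D_{2n}$, $n=2,3$.} The signed permutations have odd index in
$\Aut(\Psi)$, so we may assume that $w$ is one of them. As $w^2=-1$, it is a
product of $n$ negative $2$-cycles. Let $V$ have the hyperbolic basis
$v_{\pm1},\dots,v_{\pm2n}$, and let $g\in\OO(V)$ permute it in the cycles
$(v_{2j-1},v_{2j},v_{1-2j},v_{-2j})$. A model is $\so(V)$ with conjugation by
$g$. Each of $1,i,-1,-i$ is an eigenvalue of $g$ of multiplicity $n$, so the
fixed algebra is $\so_n\oplus\so_n\oplus\gl_n$.

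The Lie algebra of $L^\theta$ is $\fa_0$. This gives the last column of
Table~\ref{tab:ss} and proves Theorem~\ref{thm:main}(2).

\section{The mixed orbits}\label{sec:mixed}

By uniqueness of the Jordan decomposition, $p+e$ and $p+e'$ are conjugate if and
only if $e$ and $e'$ are conjugate under $L^\theta$. By
Proposition~\ref{prop:stab} we therefore have to list the nilpotent
$A^\theta$-orbits in $\fa_1$. The counts in this section include $e=0$. For
$k=1$ we have $\fa=0$.

\textbf{The cases $k=2,3,4,6,7$.} In the first model $\fa_1$ consists of the
$(ib,b)$ with $b$ symmetric and traceless, and $A^\theta=\mathrm{PO}_n$ acts on
$b$ by conjugation. Every complex matrix is similar to a symmetric one, and
similar symmetric matrices are orthogonally similar (\cite[Chapter XI]{gan}).
So the nilpotent orbits are given by the Jordan type of $b$. Thus an orbit is a
choice of a partition of $n$ for each pair $2A_{n-1}$ in $\Psi$. This gives
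$2$, $2\cdot2$, $3$, $2\cdot3$ and $5$ orbits respectively.

\textbf{The cases $k=5,8$.} Here $n=2,3$ in the second model. Consider the
$g'\in\OO(V)$ with $g'^4=1$ whose four eigenvalues all have multiplicity $n$.
They form one $\OO(V)$-class, which is stable under $g'\mapsto-g'$. It is also
one $\SO(V)$-class, because $g$ commutes with a reflection. So by
Lemma~\ref{lem:pairs} we need the $\SO(V)$-classes of pairs $(\pm s,\tau)$,
where $s\in\OO(V)$ commutes with $\tau$ and $g'=s\exp(\pi ih/4)$ is in this class.

Write $V=\bigoplus V_m\otimes U_m$, with $V_m$ the irreducible $\tau$-module of
dimension $m$. The space $U_m$ is orthogonal for odd $m$ and symplectic for even
$m$. The condition $g'^4=1$ says that $s$ acts on $U_m$ by an isometry with
fourth power $(-1)^{m-1}$. Such an isometry is determined up to conjugacy by
its eigenvalues. Hence, up to $\OO(V)$, the pair $(s,\tau)$ is in a unique way an
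orthogonal sum of the following blocks:
\begin{itemize}
\item $m_\pm$ for odd $m$: one copy of $V_m$, with $s=\pm1$;
\item $m_0$ for odd $m$: two copies of $V_m$, on which $s$ is $i$ and $-i$;
\item $m_\pm$ for even $m$: two copies of $V_m$, on which $\pm s$ is
$e^{\pi i/4}$ and $e^{-\pi i/4}$.
\end{itemize}
The multiplicities of $1,i,-1$ as eigenvalues of $g'$ on the blocks of dimension
at most $12$ are
$$\begin{array}{cccccccccccc}
1_+&1_0&2_+&3_+&3_0&4_+&5_+&5_0&6_+&7_+&9_+&11_+\\ \hline
100&010&210&110&212&222&112&232&234&122&322&332
\end{array}$$
For $m_-$ the entry of $m_+$ is read backwards, and $-i$ has the same
multiplicity as $i$. The blocks with $m=1$ fill any deficit in exactly one way.
So the $\OO(V)$-classes of pairs $(\pm s,\tau)$ are the collections of blocks with
$m>1$ whose multiplicities add up to at most $(n,n,n)$, taken up to a change of
all signs. They are listed in Table~\ref{tab:mixed}. There are $12$ for $n=2$
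and $36$ for $n=3$.

\begin{table}[htb]
\caption{Nilpotent parts for $k=5,8$, arranged by the number of blocks with
$m>1$. The empty collection is omitted. An underlined entry gives two orbits.}
\label{tab:mixed}
\small
\begin{tabular}{|c|P{4.2cm}|P{8.2cm}|}
\hline
&$k=5$ ($n=2$)&$k=8$ ($n=3$)\\ \hline
1&$2_+$, $3_+$, $\underline{3_0}$, $\underline{4_+}$, $5_+$, $7_+$
&$2_+$, $3_+$, $3_0$, $4_+$, $5_+$, $5_0$, $7_+$, $9_+$, $11_+$\\ \hline
2&$\underline{2_+2_-}$, $3_+2_-$, $3_+3_\pm$, $5_+3_+$
&$2_+2_-$, $3_+2_\pm$, $3_+3_\pm$, $3_+3_0$, $4_+3_\pm$, $5_+2_+$, $5_+3_\pm$,
$5_+5_-$, $7_+2_+$, $7_+3_\pm$, $7_+5_-$, $9_+3_-$\\ \hline
3&&$3_+2_+2_-$, $3_+3_+2_-$, $3_+3_-2_+$, $3_+3_+3_\pm$, $3_+3_-3_0$,
$5_+3_-2_+$, $5_+3_+3_\pm$\\ \hline
\end{tabular}
\end{table}

A class splits into two $\SO(V)$-classes exactly when the stabilizer of
$(\pm s,\tau)$ lies in $\SO(V)$. If a block $m_\pm$ with odd $m\ge1$ occurs,
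then negating that block has determinant $-1$, and the class does not split.
Otherwise the eigenvalue $1$ has even multiplicity. Then $n=2$, and $V$ is $4_+$,
$2_+2_-$ or $3_01_0$. In the first two cases the centralizer of $\tau$ is a
symplectic group, so the class splits. In the third, $s$ is a quarter turn of
each of the planes $U_3$ and $U_1$. A stabilizing element is a rotation of both
planes or a reflection of both, so it has determinant $1$ on $V$, and this class
splits too. We get $15$ orbits for $k=5$ and $36$ for $k=8$. This proves
Theorem~\ref{thm:main}(3).

\begin{remark}\label{rem:missing}
For $k=5$ exactly three of the orbits have no nontrivial torus in their
stabilizer, namely $7_+$, $5_+3_+$ and $3_+3_-$. They have different Jordan
types. In \cite[Table 5]{gej} there are only two such entries, and $3_+3_-$ is
missing. In the notation of that paper it is represented by
$(1,4)\otimes1+()\otimes2+(1,5)\otimes3+(4,5)\otimes4$.
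\end{remark}

\section{The nilpotent orbits}\label{sec:nilp}

We return to $\theta=t_{2\omega_6}$. Let $x\in X$. A nilpotent orbit $\Orb$ of the
reductive algebra $\g(x)$ has a \emph{characteristic}
$h=\sum_{j\in J(x)}c_j\alpha_j$, with $c_j\in\Z$. This is the unique element of
$\h$ that is dominant for $\g(x)$ and lies in a triple $(h,e,f)$ of $\g(x)$ with
$e\in\Orb$. The number $q(h)$ is the \emph{index} of $\Orb$ in the sense of
Dynkin.

\begin{theorem}\label{thm:nilp}
The nilpotent $G_0$-orbits in $\g_1$ correspond bijectively to the pairs
$(x,\Orb)$, where $x\in X$ and $\Orb$ is a nilpotent orbit of $\g(x)$ whose
characteristic satisfies
$$\mathrm{(a)}\ \ x+h\in2\Lambda,\qquad
\mathrm{(b)}\ \ q(x+h)\equiv8\pmod{16},\qquad
\mathrm{(c)}\ \ q(x)+q(h)\ne8.$$
\end{theorem}

\begin{proof}
In a pair $(s,\tau)$ as in Lemma~\ref{lem:pairs}, $s$ commutes with $t_h$, and
$t_h^8=(st_h)^4=1$. So $s^8=1$, and we may take $s=t_x$ for a unique $x\in X$.
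The centralizer of $t_x$ is connected, so the classes of triples under it are
the nilpotent orbits of $\g(x)$. It remains to decide when $st_h=t_{x+h}$ is
conjugate to $\theta$.

Condition (a) says that $t_{x+h}^4=1$. For $v\in2\Lambda$ the residue of $q(v)$
modulo $16$ depends only on $Wv+8\Lambda$. So by \eqref{eq:ten}, (a) and (b)
together say that $t_{x+h}$ is conjugate to $\theta$ or to $t_{2\omega_1}$.
Assuming (a) and (b), we show that the second case occurs if and only if
$q(x)+q(h)=8$. We use that $q(v)\le8$ implies $|(\alpha,v)|\le\sqrt{32}<8$ for
$v\in\Lambda$ and all roots $\alpha$.

Suppose that $q(x)+q(h)=8$. Then $\ell(x)<8$, so $0\notin J(x)$ and $(x,h)=0$.
Hence $y=\frac12(x+h)\in\Lambda$ has $(y,y)=4$. By \eqref{eq:gram} its dominant
conjugate is $\omega_1$.

Conversely, suppose that $(s,\tau)$ is conjugate to $(s',(h',e',f'))$ with
$s't_{h'}=t_{2\omega_1}$. After conjugating by the centralizer of
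$t_{2\omega_1}$ we may assume $h'\in\h$. Then $s'=t_{x'}$ with
$x'=2\omega_1-h'\in\Lambda$. The eigenvalues of $\ad\omega_1$ are
$0,\pm1,\pm2$, and $t_{2\omega_1}e'=ie'$. So $[\omega_1,e']=e'$, that is,
$[x',e']=0$. Therefore $(x',h')=([x',e'],f')=0$ and
$q(x')+q(h')=q(2\omega_1)=8$. In particular the dominant conjugate of $x'$ lies
in $X$, so it equals $x$. Thus $q(x)+q(h)=8$.
\end{proof}

\subsection{Solving the congruences}

For $j\in J(x)$ we have $(\alpha_j,x)\in\{0,-8\}$. So (a) forces all
$(\alpha_j,h)$ to be even, that is, $\Orb$ is an even orbit. Let $S$ be the set
of $j\in J(x)$ with $c_j$ odd. Since $(x,h)=-8c_0$ (with $c_0=0$ if
$0\notin J(x)$), conditions (a) and (b) become
\begin{equation}\label{eq:cong}
x\equiv\sum_{j\in S}\alpha_j\pmod{2\Lambda},\qquad q(h)\equiv r\pmod{16},
\qquad\text{where } r=\begin{cases}8-q(x)&\text{if }0\notin S,\\
-q(x)&\text{if }0\in S.\end{cases}
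\end{equation}

We write $S$ and $x$ as words; for instance $x=118$ means $2\omega_1+\omega_8$.
By \eqref{eq:gram}, the weights $\omega_1,\dots,\omega_8$ are congruent modulo
$2\Lambda$ to the sums of the simple roots in
$$23,\quad1468,\quad1,\quad2,\quad68,\quad25,\quad8,\quad257.$$
The only relation modulo $2\Lambda$ between $\alpha_0,\dots,\alpha_8$ is
$\alpha_0+\alpha_2+\alpha_5+\alpha_7\equiv0$. So each $x$ has two candidates for
$S$, and we keep those contained in $J(x)$. The set $X$ has $63$ elements. For
the fourteen elements
$$12,\ 13,\ 26,\ 28,\ 58,\ 78,\ 112,\ 113,\ 127,\ 128,\ 138,\ 178,\ 288,\ 788$$
neither candidate is kept. The other $49$ appear in Table~\ref{tab:nilp}, with
one row for each $S$.

The index is additive over the simple factors of $\g(x)$. We recall the even
orbits of these factors (\cite[Chapters 5, 8]{cm}, \cite{dyn}) and note the part
of $S$ that they give. Put $\delta(m)=(m^3-m)/6$, so that
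$$\begin{array}{c|cccccccccccc}
m&1&2&3&4&5&6&7&8&9&11&13&15\\ \hline
\delta(m)&0&1&4&10&20&35&56&84&120&220&364&560
\end{array}$$

\textbf{Type $A_{n-1}$.} The even orbits are the partitions of $n$ whose parts
$m$ all have the same parity, and the index is $\sum\delta(m)$. The $c_j$ are
partial sums of the eigenvalues of $h$. So odd parts contribute no node to $S$,
and even parts contribute the first, third, \dots\ nodes. We write $\bA$ in
the second case.

\textbf{Type $D_n$.} The even orbits come from the orthogonal partitions of $2n$
whose parts all have the same parity, and the index is $\frac12\sum\delta(m)$.
If the parts are odd, then $h=2v$ with $v\in\Z^n$. When the index $2(v,v)$ is
divisible by $4$, the vector $v$ is in the root lattice and no node is in $S$.
When the index is $2$ modulo $4$, exactly the two nodes of the fork are in $S$,
and we write $D'$. If the parts are even (hence of even multiplicity), the
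coordinates of $h$ are odd. Then $S$ contains the first, third, \dots\ nodes of
the long arm and one node of the fork, and we write $\bD$. Such a partition has
two orbits, one for each node of the fork, so $S$ selects exactly one of them.
In $D_4$ we regard $2,3$ as the fork.

\textbf{Type $E_n$.} An even orbit is determined by its index $m$ and is written
$[m]$. The indices are
\begin{align*}
E_6&:\ 0,4,8,12,20,28,36,60,84,156;\\
E_7&:\ \text{those of $E_6$, and }24,56;\\
\bE_7&:\ 3,7,11,15,31,35,39,63,111,159,231,399;\\
E_8&:\ \text{those of the line $E_7$, and }
16,32,40,64,88,112,120,160,184,232,280,400,520,760,1240.
\end{align*}
The line $\bE_7$ has the orbits of $E_7$ with $h/2$ outside the root lattice.
They contribute $2,5,7$ to $S$, and the other orbits contribute nothing.

In each row it remains to pick the orbits of the indicated kind with total index
$r$ modulo $16$. As an example take $x=66$, so that $q(x)=24$ and $\g(x)$ has type
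$D_5+A_3$. For $S=\emptyset$ we have $r=0$. The available indices are
$0,4,12,20,28,60$ for $D_5$ and $0,4$ for $A_3$, and the solutions are $0+0$,
$12+4$, $28+4$, $60+4$. For $S=0257$ we have $r=8$. The indices are $2,6,10,30$
for $D_5'$ and $2,10$ for $\bA_3$, and the solutions are $6+2$ and $30+10$.

Table~\ref{tab:nilp} has all $155$ solutions of \eqref{eq:cong}. The ten that
fail (c) carry a star. This leaves $145$ orbits, one of which is zero, and
completes the proof of Theorem~\ref{thm:main}.

The last column of the table is not used in the proof. It gives the numbers of
the unstarred orbits in \cite[Table 9]{gej}. We matched the two lists by the
index and the reductive part of the stabilizer and, where these do not suffice,
by computing $x$ from the characteristic listed there.

{\small\tabcolsep=3pt\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|l|r|l|l|r|P{6.6cm}|P{3.2cm}|}
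\caption{Nilpotent orbits. Vertical bars separate the simple factors, which are
ordered by their smallest node, with node $0$ counted last. Parts equal to $1$ are
omitted, and $0$ is the zero orbit.}\label{tab:nilp}\\
\hline $x$&$q(x)$&$S$&type&$r$&orbits $\Orb$&number in \cite{gej}\\ \hline
\endfirsthead
\hline $x$&$q(x)$&$S$&type&$r$&orbits $\Orb$&number in \cite{gej}\\ \hline
\endhead
\hline\endfoot
0&0&$\emptyset$&$E_8$&8&$[8]^*$, $[24]$, $[40]$, $[56]$, $[88]$, $[120]$, $[184]$, $[232]$, $[280]$, $[520]$, $[760]$, $[1240]$&58, 28, 56, 17, 14, 7, 8, 5, 3, 2, 1\\
88&4&$\emptyset$&$E_7$&4&$[4]^*$, $[20]$, $[36]$, $[84]$&102, 64, 30\\
11&8&$\emptyset$&$D_7$&0&$(0)^*$, $(5,3^3)$, $(7,3^2)$, $(11,3)$&91, 66, 23\\
77&12&$\emptyset$&$E_6A_1$&12&$([12]|0)$, $([28]|0)$, $([60]|0)$, $([156]|0)$&113, 114, 68, 34\\
22&16&$\emptyset$&$A_7$&8&$(3^2)$, $(5,3)$, $(7)$&126, 78, 47\\
8888&16&$\emptyset$&$E_7A_1$&8&$([8]|0)$, $([24]|0)$, $([56]|0)$&130, 86, 55\\
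&&0257&$\bE_7\bA_1$&0&$([15]|2)$, $([31]|2)$, $([63]|2)$, $([111]|2)$, $([159]|2)$, $([399]|2)$&85, 60, 27, 16, 11, 4\\
1111&32&$\emptyset$&$D_8$&8&$(3^4)$, $(5^2,3^2)$, $(7,5,3)$, $(7^2)$, $(9,7)$, $(11,5)$, $(13,3)$, $(15)$&121, 74, 44, 42, 21, 15, 10, 6\\
&&0257&$\bD_8$&0&none&\\
1188&20&$\emptyset$&$D_6A_1$&4&$(3^2|0)$, $(5^2|0)$&140, 101\\
&&0257&$\bD_6\bA_1$&12&$(4^2,2^2|2)$&115\\
33&28&$\emptyset$&$A_1A_7$&12&none&\\
&&0257&$A_1\bA_7$&4&$(0|2^4)$, $(0|4^2)$, $(0|6,2)$, $(0|8)$&138, 98, 71, 36\\
66&24&$\emptyset$&$D_5A_3$&0&$(0|0)$, $(5,3|3)$, $(7|3)$, $(9|3)$&zero, 90, 77, 33\\
&&0257&$D_5'\bA_3$&8&$(3^3|2^2)$, $(7,3|4)$&122, 43\\ \hline
1&2&23&$D_7'$&6&$(3^3)^*$, $(5^2,3)$, $(7,5)$, $(9,5)$, $(13)$&67, 46, 32, 12\\
111&18&23&$D_7'$&6&$(3^3)$, $(5^2,3)$, $(7,5)$, $(9,5)$, $(13)$&131, 79, 61, 31, 18\\
188&10&23&$D_6'$&14&$(5,3^2)$, $(7,3)$, $(9,3)$, $(11)$&100, 83, 48, 35\\
122&28&0357&$\bA_7$&4&$(2^4)$, $(4^2)$, $(6,2)$, $(8)$&137, 92, 65, 29\\
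177&22&23&$D_5'A_2$&2&$(3|0)$, $(7,3|3)$&143, 59\\ \hline
8&1&257&$\bE_7$&7&$[7]^*$, $[39]$, $[231]$&38, 13\\
888&9&257&$\bE_7$&15&$[15]$, $[31]$, $[63]$, $[111]$, $[159]$, $[399]$&93, 70, 41, 24, 19, 9\\
118&13&257&$\bD_6$&11&$(4^2,2^2)$&119\\
228&23&0&$A_6\bA_1$&9&$(3^2|2)$, $(7|2)$&117, 39\\
778&19&0&$E_6\bA_1$&13&$([12]|2)$, $([28]|2)$, $([60]|2)$, $([156]|2)$&106, 104, 50, 20\\ \hline
2&4&1468&$\bA_7$&4&$(2^4)^*$, $(4^2)$, $(6,2)$, $(8)$&81, 57, 22\\
7&3&8&$E_6\bA_1$&5&$([4]|2)^*$, $([20]|2)$, $([36]|2)$, $([84]|2)$&84, 45, 26\\
117&19&8&$D_5\bA_1$&5&$(3^2|2)$, $(5^2|2)$&134, 89\\
3&7&1&$\bA_1A_6$&1&$(2|0)^*$&\\
388&19&1&$\bA_1A_5A_1$&5&$(2|3|0)$, $(2|5|0)$&136, 96\\
&&01257&$\bA_1\bA_5\bA_1$&13&$(2|4,2|2)$&103\\
6&6&25&$D_5'A_2$&2&$(3|0)^*$, $(7,3|3)$&53\\
116&26&25&$\bD_4A_3$&14&$(4^2|3)$&109\\
&&07&$D_4\bA_3$&6&$(3^2|2^2)$, $(5,3|4)$, $(7|4)$&127, 76, 54\\
688&18&25&$D_5'A_1A_1$&6&$(3^3|0|0)$&132\\
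&&07&$D_5\bA_1\bA_1$&14&$(5,3|2|2)$, $(7|2|2)$, $(9|2|2)$&97, 87, 37\\
5&10&68&$A_4\bA_3$&14&$(3|4)$, $(5|4)$&107, 63\\
4&15&2&$A_2\bA_1A_4$&9&$(3|2|3)$, $(3|2|5)$&118, 69\\ \hline
18&5&357&$\bD_6$&3&$(2^6)^*$, $(6^2)$&75\\
1118&25&357&$\bD_6A_1$&15&none&\\
&&023&$D_6'\bA_1$&7&$(3^3|2)$, $(7,5|2)$&123, 52\\
1888&17&357&$\bD_6A_1$&7&none&\\
&&023&$D_6'\bA_1$&15&$(5,3^2|2)$, $(7,3|2)$, $(9,3|2)$, $(11|2)$&94, 72, 40, 25\\ \hline
14&27&3&$A_1\bA_1A_5$&13&none&\\
&&02357&$\bA_1\bA_1\bA_5$&5&$(2|2|2^3)$, $(2|2|6)$&133, 51\\
15&20&2368&$\bA_3\bA_3$&4&$(2^2|2^2)$, $(4|4)$&135, 88\\
16&14&35&$\bD_4A_2$&10&$(4^2|0)$&128\\
17&9&238&$D_5'\bA_1$&15&$(7,3|2)$&73\\
23&21&468&$A_1\bA_5$&3&$(0|2^3)$, $(0|6)$&139, 82\\
25&26&14&$\bA_3A_4$&14&$(4|3)$, $(4|5)$&108, 62\\
27&13&146&$\bA_5A_1$&11&$(4,2|0)$&116\\
36&25&125&$\bA_1\bA_3A_3$&15&$(2|4|3)$&99\\
&&017&$\bA_1A_3\bA_3$&7&$(2|3|2^2)$&125\\
37&18&18&$\bA_1A_4\bA_1$&6&$(2|3|2)$, $(2|5|2)$&129, 80\\
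38&12&1257&$\bA_1\bA_5$&12&$(2|4,2)$&110\\
48&22&57&$A_2A_1\bA_3A_1$&2&$(0|0|2^2|0)$&142\\
&&02&$A_2\bA_1A_3\bA_1$&10&$(3|2|3|2)$&112\\
57&23&6&$A_4\bA_1A_2$&1&$(0|2|0)$&144\\
67&17&258&$D_5'\bA_1$&7&$(3^3|2)$&124\\
68&11&7&$D_5\bA_1$&13&$(5,3|2)$, $(7|2)$, $(9|2)$&105, 95, 49\\
168&21&237&$D_4'\bA_1A_1$&3&$(3|2|0)$&141\\
&&035&$\bD_4A_1\bA_1$&11&$(4^2|0|2)$&120\\
278&20&0146&$\bA_5\bA_1$&12&$(4,2|2)$&111\\
\end{longtable}}

\subsection{Representatives, stabilizers and the null cone}

The usual data of an orbit are obtained from its label $(x,\Orb)$ as follows.
Choose $u\in W$ with $u(x+h)\in2\omega_6+8\Lambda$. A lift of $u$ carries the
triple $\tau$ of $\Orb$ to a homogeneous triple. This gives a representative in
$\g_1$, with characteristic $u(h)$. For example, for $x=48$ and
$\Orb=(0|0|2^2|0)$ we have $h=\alpha_5+\alpha_7$ and
$x+h=s_{\alpha_6}(2\omega_6)$, so a representative is
$e_{\alpha_5+\alpha_6}+e_{\alpha_6+\alpha_7}$.

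The reductive part of the stabilizer is conjugate to the centralizer of $\tau$ in
$Z_G(t_x)$. On an eigenspace of $\ad h$ the map $\ad e$ is injective if the
eigenvalue is negative, and it is onto the eigenspace two steps higher otherwise.
Counting roots $\alpha$, the orbit therefore has dimension
$$\#\{\alpha:(\alpha,x+h)\in8\Z,\ (\alpha,h)<0\}
+\#\{\alpha:(\alpha,x+h)\in2+8\Z,\ (\alpha,h)\ge2\}.$$

\begin{corollary}
The null cone has two irreducible components. They are the closures of the
orbits $[1240]$ and $[760]$ in the row $x=0$.
\end{corollary}

\begin{proof}
The null cone is defined by four equations and has finitely many orbits. So each
component is an orbit closure of dimension at least $64-4=\dim G_0$, and the
components correspond to the orbits with finite stabilizer. For such an orbit
$\g(x)$ is semisimple and $\Orb$ is distinguished. This leaves $19$ entries of
the table. The highest weight vector of a $\tau$-submodule $V_m\subset\g$ is
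fixed by $st_h$, and so makes the stabilizer infinite, if $s=1$ on $V_m$ and
$m\equiv1\pmod 8$, or if $s=-1$ on $V_m$ and $m\equiv5\pmod 8$. For $x=0$ this is
the only way in which the stabilizer can be infinite.

We use the Jordan block sizes for $E_7$ and $E_8$ tabulated in \cite{law}. For
$x=0$ the orbits $[1240]$ and $[760]$ have no block of size $1$ modulo $8$,
whereas $[40]$, $[88]$, $[120]$, $[184]$, $[232]$, $[280]$, $[520]$ each have one
of size $9$ or $17$. The orbits $[63]$, $[111]$, $[159]$ of $E_7$ have a block of
size $9$ in $\g(x)$. By the Clebsch--Gordan formula, so do $(7,3|4)$, $(7,5,3)$,
$(9,7)$ and $(11,5)$. For the remaining orbits $([399]|2)$, $(15)$ and $(13,3)$,
the $(-1)$-eigenspace of $s$ is $\C^{56}\otimes\C^2$ or a half spin module. It
contains $V_{29}$, $V_{29}$ and $V_{21}$ respectively.
\end{proof}

\begin{thebibliography}{99}
\bibitem{cm} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in
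semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem{dyn} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras,
\emph{Mat. Sb.} 30 (1952), 349--462.
\bibitem{gan} F. R. Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, 1959.
\bibitem{gej} W. A. de Graaf, A. Elashvili and M. Jibladze, A classification of
four-tuples of spinors of a ten dimensional space, arXiv:2512.19257.
\bibitem{gl} W. A. de Graaf and H. V. L\^e, Semisimple elements and the little
Weyl group of real semisimple $\Z_m$-graded Lie algebras, arXiv:2212.03775.
\bibitem{kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{kaw} N. Kawanaka, Orbits and stabilizers of nilpotent elements of a
graded semisimple Lie algebra, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34
(1987), 573--597.
\bibitem{kl} D. Kazhdan and G. Lusztig, Proof of the Deligne--Langlands
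conjecture for Hecke algebras, \emph{Invent. Math.} 87 (1987), 153--215.
\bibitem{law} R. Lawther, Jordan block sizes of unipotent elements in
exceptional algebraic groups, \emph{Comm. Algebra} 23 (1995), 4125--4156.
\bibitem{lm} Y. Liu and L. Manivel, On linear sections of the spinor tenfold II,
arXiv:2504.21056.
\bibitem{ly} G. Lusztig and Z. Yun, $\Z/m$-graded Lie algebras and perverse
sheaves, I, arXiv:1602.05244.
\bibitem{os} P. Orlik and L. Solomon, Arrangements defined by unitary reflection
groups, \emph{Math. Ann.} 261 (1982), 339--357.
\bibitem{ot} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes},
Springer, 1992.
\bibitem{rlyg} M. Reeder, P. Levy, J.-K. Yu and B. H. Gross, Gradings of positive
rank on simple Lie algebras, \emph{Transform. Groups} 17 (2012), 1123--1190.
\bibitem{spr} T. A. Springer, Regular elements of finite reflection groups,
\emph{Invent. Math.} 25 (1974), 159--198.
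\bibitem{ste} R. Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80, 1968.
\bibitem{vin1} E. B. Vinberg, The Weyl group of a graded Lie algebra,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 40 (1976), 488--526.
\bibitem{vin2} E. B. Vinberg, Classification of homogeneous nilpotent elements
of a semisimple graded Lie algebra, \emph{Trudy Sem. Vektor. Tenzor. Anal.} 19
(1979), 155--177.
\bibitem{ve} E. B. Vinberg and A. G. Elashvili, A classification of the
three-vectors of nine-dimensional space, \emph{Trudy Sem. Vektor. Tenzor. Anal.}
18 (1978), 197--233.
\end{thebibliography}

\end{document}
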